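# OPTIMAL BOUNDS IN THE HIGHER RANK MORSE LEMMA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kapovich, Leeb and Porti proved that uniformly regular quasi-geodesics in a symmetric space stay at bounded distance from diamonds. Their argument gives no value for the bound. We prove an explicit one, answering a question of Riestenberg, and show that its order of magnitude in the quasi-isometry and regularity constants is optimal. The main tool is an exponential contraction estimate for cross-ratios of matrix norms.

## 1. INTRODUCTION

In a $\delta$-hyperbolic space, a $(\lambda,C)$-quasi-geodesic stays within $92\lambda^2(C+\delta)$ of a geodesic with the same endpoints. This form of the Morse lemma, whose order of magnitude is optimal, is due to Gouëzel and Shchur [GS19], who repaired the argument of [Shc13]. In a symmetric space of higher rank, the lemma fails because of flats. Kapovich, Leeb and Porti [KLP18] found the right substitute: a quasi-geodesic whose chords stay away from some walls of the Weyl chamber remains close to a convex set called a diamond. This theorem underlies the characterization of Anosov subgroups by the growth of singular value gaps.

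The proof in [KLP18] uses asymptotic cones. The second proof, by Bochi, Potrie and Sambarino [BPS19], relies on the ergodic argument of [BG09]. Neither gives a value for the distance to the diamond, known as the Morse parameter. In the introduction of [Rie21], where he makes the local-to-global principle effective, Riestenberg raises the problem of finding an explicit one. We solve it as follows.

**Theorem 1.1.** *Let $X$ be a symmetric space of noncompact type, and let $A$ and $\delta$ be the constants given in (2.2). Consider an $(\eta,C)$-regular $(\lambda,C)$-quasi-geodesic $f:[a,b]\to X$, and set*
$$D=A\,\frac{\lambda^2}{\eta}\,(C+\delta).$$

1. *There is an $(\eta/2,0)$-regular pair of distinct points $x,y$, within distance $D$ of $f(a)$ and $f(b)$ respectively, such that the image of $f$ lies in the $D$-neighborhood of $\Diamond_{\eta/2}(x,y)$.*
2. *If $d(f(a),f(b))\geqslant D/\eta$, then the image of $f$ lies in the $D$-neighborhood of $\Diamond(f(a),f(b))$.*

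Here are our conventions. We write $X=G/K$, with $G$ connected, linear and semisimple without compact factors, and use the metric given by the Killing form. Let $o$ be the base point, $\mathfrak a$ a Cartan subspace, $\Pi$ a set of simple restricted roots and $\mathfrak a^+$ the closed Weyl chamber. The vector-valued distance is defined by $\vec d(go,ge^Ho)=H$ for $g\in G$ and $H\in\mathfrak a^+$. A $(\lambda,C)$-quasi-geodesic, for $\lambda\geqslant1$ and $C\geqslant0$, is a map such that
$$\lambda^{-1}|t-s|-C\leqslant d(f(s),f(t))\leqslant\lambda|t-s|+C.$$

Fix a nonempty subset $\theta\subseteq\Pi$. A pair $(x,y)$ is *$(\eta,C)$-regular* if
$$\alpha(\vec d(x,y))\geqslant\eta\,d(x,y)-C\quad\text{for all }\alpha\in\theta,$$
and $f$ is $(\eta,C)$-regular if $(f(s),f(t))$ is so whenever $s\leqslant t$. Let $\zeta\in\mathfrak a$ be the vector on which the roots in $\theta$ equal $1$ and the other simple roots vanish. We assume $0<\eta\leqslant1/|\zeta|$, since for larger $\eta$ no pair of distinct points is $(\eta,0)$-regular.

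Let $\mathfrak a_\theta$ be the common kernel of the roots in $\Pi\setminus\theta$, and $L$ its centralizer in $G$. The orbit $P=Lo$ and its translates are the *parallel sets*. The Cartan decomposition of $L$ gives a vector-valued distance $\vec d_L$ on $P$. It is conjugate to $\vec d$ under the Weyl group, and the roots in $\Pi\setminus\theta$ are nonnegative on it. If $H\in\mathfrak a^+$ and $\alpha(H)>0$ for all $\alpha\in\theta$, the *diamond* with tips $o$ and $e^Ho$ is
$$\Diamond(o,e^Ho)=\{z\in P:\ \vec d_L(o,z)\in\mathfrak a^+,\ \vec d_L(z,e^Ho)\in\mathfrak a^+\}.$$
The other diamonds are obtained by translation. The truncated diamond $\Diamond_\eta(x,y)$ consists of the points $z\in\Diamond(x,y)$ for which $(x,z)$ and $(z,y)$ are $(\eta,0)$-regular.

Applied to all subintervals, the first assertion of the theorem says that $f$ is Morse with parameter $D$ in the sense of [Rie21]. Sequences are covered by extending them to step functions, which replaces $C$ by $C+\lambda$. Passing to a limit in the second assertion, one also finds that a regular quasi-geodesic ray stays within $D$ of a Weyl cone based at its origin, and a regular quasi-geodesic line within $D$ of a parallel set. We do not treat Euclidean buildings.

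For $C\geqslant1$, the next statement shows that our bound is optimal up to a factor depending only on $X$.

**Theorem 1.2.** *Suppose that $X$ has rank at least $2$. There is $c_X>0$ such that, for all $\lambda\geqslant1/c_X$, $\eta\leqslant c_X$ and $C>0$, the first assertion of Theorem 1.1 fails for some $(\eta,C)$-regular $(\lambda,C)$-quasi-geodesic if $D$ is replaced by any number smaller than $c_X\lambda^2\eta^{-1}C$.*

Behind Theorem 1.1 there is an inequality for products of matrices. Write $\gamma(B)=\log(\sigma_1(B)/\sigma_2(B))$ for the gap between the two largest singular values of $B$.

**Theorem 1.3.** *Let $\Lambda,\mu>0$ and $c\geqslant0$. Let $B_1,\dots,B_N\in GL_n(\mathbb R)$ satisfy $\|B_i^{\pm1}\|\leqslant e^\Lambda$ and $\gamma(B_{i+1}\cdots B_j)\geqslant\mu(j-i)-c$ for $0\leqslant i<j\leqslant N$. Then, for every $k$,*
$$\log\frac{\|B_1\cdots B_k\|\,\|B_{k+1}\cdots B_N\|}{\|B_1\cdots B_N\|}\leqslant\frac{4\Lambda}{\mu}\,(c+2\Lambda+\mu+11\cdot2^n).$$

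The closest earlier result is due to Blumenthal and Morris [BM19, Theorem 4], who made the theorem of [BG09] effective; see also [QTZ19] for noninvertible operators. For cocycles satisfying these assumptions, with $\Lambda$ fixed and $\mu$ small, they bound the loss of multiplicativity by a quantity of order $\mu^{-1}(c+\log(1/\mu))$. Combined with [BPS19], this should give a version of Theorem 1.1 with an additional logarithm, although we have not seen it written. The difficulty is to remove this logarithm, as it was in [Shc13, GS19]. We will see in Section 3 that this cannot be done uniformly in the dimension.

Our strategy comes from [GS19]. There, the interval of definition is shrunk step by step. Each loss is bounded by the *length* of the discarded piece times an exponentially small factor, so that the total is controlled by a convergent integral. The small factor comes from the contraction of closest-point projections, which fails in higher rank. We replace it by a contraction property for cross-ratios (Lemma 2.3), and this is the new part of the argument. Its proof uses a combinatorial form of the finiteness of the dimension, in the spirit of the tropical rank [DSS05] and of the $(n,\delta)$-hyperbolicity of [JL22].

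## 2. Proof of the main theorem

We use the following standard facts, for which we refer to [Kna02] and [GGKW17, Sections 2 and 3]. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and $H_\beta\in\mathfrak a$ the vector dual to a root $\beta$. Roots have norm at most $1$; in particular $\eta\leqslant1$. The map $\vec d$ is $1$-Lipschitz in each variable. If $H^+$ is the conjugate in $\mathfrak a^+$ of $H\in\mathfrak a$, then $H^+-H$ is a nonnegative combination of the $H_\beta$, $\beta\in\Pi$. Distinct simple roots have nonpositive scalar products, while the vectors of the dual basis have nonnegative ones.

By [Tit71], each $\alpha\in\theta$ gives an irreducible representation $\rho_\alpha$ of $G$ on a Euclidean space $V_\alpha$, with the following properties. The group $K$ acts by isometries and $\mathfrak p$ by symmetric operators. The highest restricted weight $\chi_\alpha$ is orthogonal to the other simple roots, and $2\langle\chi_\alpha,\alpha\rangle/|\alpha|^2$ is a positive integer. Its weight space is an $L$-invariant line, spanned by a unit vector $v_\alpha$. Finally,

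$$(2.1)\qquad\log\|\rho_\alpha(g)\|=\chi_\alpha(\vec d(o,go)),\qquad\gamma(\rho_\alpha(g))=\alpha(\vec d(o,go)).$$

Let $n$ be the largest dimension of the $V_\alpha$, and let $M$ be the largest of the numbers $|\zeta|$, $|\chi_\alpha|$ and $\sqrt{2|\theta|}/|\alpha|$ for $\alpha\in\theta$. The constants of Theorem 1.1 are

$$(2.2)\qquad A=1500M^4,\qquad\delta=2^n+1.$$

For instance, if $G=SL_n(\mathbb R)$ and $\theta$ consists of the first simple root, one can use the standard representation, and $M\leqslant n$. We abbreviate $E=\lambda^2\eta^{-1}(C+\delta)$.

The role of the Gromov product is played by the *defects*
$$\Delta_\alpha(x,z,y)=\chi_\alpha(\vec d(x,z))+\chi_\alpha(\vec d(z,y))-\chi_\alpha(\vec d(x,y)),$$
which are $2M$-Lipschitz in each variable. The map $\ell\mapsto\log|\rho_\alpha(\ell)v_\alpha|$ is a homomorphism on $L$, equal to $\chi_\alpha(\vec d_L(o,\ell o))$. Therefore

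$$(2.3)\qquad\chi_\alpha(\vec d_L(x,z))+\chi_\alpha(\vec d_L(z,y))=\chi_\alpha(\vec d_L(x,y))\qquad\text{for }x,y,z\in P.$$

In particular, the defects vanish when $z\in\Diamond(x,y)$. We will prove that

$$(2.4)\qquad\Delta_\alpha(f(a),f(t),f(b))\leqslant88ME\qquad\text{for all }t\in[a,b]\text{ and }\alpha\in\theta.$$

We begin by deducing the theorem from this inequality. The first step is a lemma relating defects to parallel sets. For results of the same nature, see [BPS19, Section 7], [BHM25, Section 3] and the angle-to-distance formula of [Rie24]. We include a proof, to keep the constants explicit.

**Lemma 2.1.** *Let $H\in\mathfrak a^+$ and $z\in X$. If $\Delta_\alpha(o,z,e^Ho)\leqslant\Delta$ for all $\alpha\in\theta$, then $d(z,P)\leqslant M(\Delta+1)$.*

*Proof.* As $P$ is totally geodesic, we can write $z=\ell e^Yo$, with $\ell\in L$ and $Y\in\mathfrak p$ normal to $P$. Then $d(z,P)=|Y|$. Fix $\alpha\in\theta$, write $v=v_\alpha$, and omit $\rho_\alpha$ from the notation. The vector $v$ is an eigenvector of $\ell$ and of its transpose, with the same eigenvalue. Testing $(\ell e^Y)^T$ and $e^{-Y}\ell^{-1}e^H$ on $v$, we get from (2.1)
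$$e^\Delta\geqslant|e^Yv|\,|e^{-Y}v|.$$

Write $Y=\sum Y_\beta$, with $Y_\beta=N_\beta+N_\beta^*$. Here $\beta$ runs over the positive roots involving some element of $\theta$, the vector $N_\beta$ is in the root space of $\beta$, and $-N_\beta^*$ is its image under the Cartan involution. One has $[N_\beta,N_\beta^*]=\frac12|Y_\beta|^2H_\beta$ by [Kna02, Proposition 6.52], and $N_\beta v=0$. The vectors $N_\beta^*v$ have distinct weights, all different from $\chi_\alpha$. Hence $Yv\perp v$ and
$$2|Yv|^2=\sum_\beta\langle\chi_\alpha,\beta\rangle\,|Y_\beta|^2.$$

Let $\xi,\xi'$ be independent random variables whose law is the spectral measure of $Y$ at $v$. They have mean $0$ and variance $|Yv|^2$. Since $u\mapsto\cosh(2\sqrt u)$ is convex, Jensen's inequality gives
$$e^{2\Delta}\geqslant\mathbb E\,e^{2(\xi-\xi')}=\mathbb E\cosh(2(\xi-\xi'))\geqslant\cosh(2\sqrt2\,|Yv|).$$
Thus $2|Yv|^2\leqslant(\Delta+1)^2$. Now $\langle\chi_\alpha,\beta\rangle$ is nonnegative, and it is at least $|\alpha|^2/2$ if $\beta$ involves $\alpha$. Summing over $\alpha$, we obtain $\frac12\min_{\alpha\in\theta}|\alpha|^2\cdot|Y|^2\leqslant|\theta|(\Delta+1)^2$. □

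Assume (2.4). After a translation, $f(a)=o$ and $f(b)=e^Ho$ with $H\in\mathfrak a^+$. Let $z$ be the closest point to $f(t)$ in $P$. By the lemma, $d(f(t),z)\leqslant89M^2E$, so that $\Delta_\alpha(o,z,e^Ho)\leqslant266M^3E$. Set $H_1=\vec d_L(o,z)$ and $H_2=\vec d_L(z,e^Ho)$. By (2.3),
$$\Delta_\alpha(o,z,e^Ho)=\chi_\alpha(H_1^+-H_1)+\chi_\alpha(H_2^+-H_2),$$
and both terms are nonnegative. Writing $H_i^+-H_i=\sum_{\beta\in\Pi}c_\beta H_\beta$ with $c_\beta\geqslant0$, we see that
$$\alpha(H_i^+-H_i)\leqslant c_\alpha|\alpha|^2\leqslant2\chi_\alpha(H_i^+-H_i)\leqslant532M^3E.$$
Moreover, $\alpha(H_i^+)\geqslant\eta|H_i|-C-2d(f(t),z)$ by the regularity of $f$. With $S=711M^3E$, this yields

$$(2.5)\qquad\alpha(H_i)\geqslant\eta|H_i|-S\qquad\text{for }i=1,2\text{ and }\alpha\in\theta.$$

For the first assertion, take $x=e^{-2S\zeta}o$ and $y=e^{H+2S\zeta}o$. They are within $2S|\zeta|\leqslant D$ of $f(a)$ and $f(b)$. As $\exp(\mathfrak a_\theta)$ is central in $L$, we have $\vec d_L(x,z)=H_1+2S\zeta$ and $\vec d_L(z,y)=H_2+2S\zeta$. Since $\eta|\zeta|\leqslant1$, the inequality (2.5) gives
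$$\alpha(H_i+2S\zeta)\geqslant\eta|H_i|+S\geqslant\tfrac\eta2\,|H_i+2S\zeta|.$$
The same computation for $H+4S\zeta$ shows that $(x,y)$ is $(\eta/2,0)$-regular. Hence $z\in\Diamond_{\eta/2}(x,y)$, as required.

For the second assertion, we have $\eta|H|\geqslant D\geqslant2S$. Then $\alpha(H)>0$ for $\alpha\in\theta$, and $\alpha(H_1)+\alpha(H_2)\geqslant0$ by (2.5). Define $Z\in\mathfrak a_\theta$ by requiring, for each $\alpha\in\theta$, that $\alpha(Z)$ be the point of $[-\alpha(H_1),\alpha(H_2)]$ closest to $0$. Then $|\alpha(Z)|\leqslant S$, and so $|Z|\leqslant S|\zeta|$. Both $H_1+Z$ and $H_2-Z$ lie in $\mathfrak a^+$, which means that $e^Zz\in\Diamond(o,e^Ho)$. This point is within $89M^2E+SM\leqslant D$ of $f(t)$. Theorem 1.1 is thus reduced to (2.4).

The inequality (2.4) and Theorem 1.3 both follow from a statement on paths of matrices.

**Proposition 2.2.** *Let $\Lambda,\mu>0$ and $c\geqslant0$. Let $g:[a,b]\to GL_n(\mathbb R)$ be continuous and piecewise smooth, with $\|g^{-1}g'\|\leqslant\Lambda$ and*
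$$\gamma(g(s)^{-1}g(t))\geqslant\mu(t-s)-c\qquad\text{for }s\leqslant t.$$
*Then the function $F(s,t)=\log\|g(s)^{-1}g(t)\|$ satisfies, for all $u\in[a,b]$,*
$$F(a,u)+F(u,b)-F(a,b)\leqslant\frac{4\Lambda}\mu\,(c+11\cdot2^n).$$

*Proof of (2.4).* If $b-a<(C+1)/\lambda$, the image of $f$ has diameter at most $2C+1$ and the inequality is clear. Otherwise, cut $[a,b]$ into equal intervals of length between $(C+1)/\lambda$ and $2(C+1)/\lambda$. Join the images of consecutive division points by geodesics, at constant speed. The resulting path $\tilde f$ has the same endpoints as $f$, is $2\lambda$-Lipschitz, and satisfies $d(f(t),\tilde f(t))\leqslant4(C+1)$. Consequently,
$$\alpha(\vec d(\tilde f(s),\tilde f(t)))\geqslant\frac\eta\lambda(t-s)-10(C+1)\qquad\text{for }s\leqslant t.$$

Lift $\tilde f$ to a continuous path in $G$ made of pieces $t\mapsto g_i\exp((t-t_i)Y_i)$, with $Y_i\in\mathfrak p$ and $|Y_i|\leqslant2\lambda$. By (2.1), its image under $\rho_\alpha$ satisfies the assumptions of the proposition with $\Lambda=2M\lambda$, $\mu=\eta/\lambda$ and $c=10(C+1)$. Going back from $\tilde f$ to $f$ costs at most $8M(C+1)$. The defect in (2.4) is therefore at most
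$$8M\lambda^2\eta^{-1}\bigl(10(C+1)+11\cdot2^n\bigr)+8M(C+1)\leqslant88ME.\qquad\square$$

*Proof of Theorem 1.3.* By polar decomposition, there are orthogonal matrices $O_i$ such that, for $g(i)=B_1\cdots B_iO_i$, each $g(i-1)^{-1}g(i)$ is the exponential of a symmetric matrix of norm at most $\Lambda$. Interpolate along these one-parameter groups. Rounding $s$ and $t$ to the nearest integers changes the gap by at most $2\Lambda$, and $t-s$ by at most $1$. The proposition thus applies with $c+2\Lambda+\mu$ in place of $c$. □

We turn to Proposition 2.2. After rescaling and translating time, we may assume that $\Lambda=1/2$ and $u=0$. For a rectangle $R=[s,s']\times[t,t']$, put
$$|R|=(s'-s)+(t'-t),\qquad m(R)=F(s,t')+F(s',t)-F(s,t)-F(s',t').$$
The cross-ratio $m$ is additive under subdivision, and the quantity to be bounded is $-m([a,0]\times[0,b])$. As $F$ is $\frac12$-Lipschitz in each variable,

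$$(2.6)\qquad|m(R)|\leqslant\min(s'-s,\,t'-t).$$

The following lemma improves on this by an exponential factor. It takes the place of [GS19, Lemma 2.5].

**Lemma 2.3.** *If $\gamma(g(s)^{-1}g(t))\geqslant\gamma_0\geqslant1$ for all $(s,t)\in R$, then*
$$|m(R)|\leqslant e^{9-\gamma_0/2^n}\,|R|.$$

What matters here is that the bound is proportional to the perimeter of $R$. A bound proportional to the area is much easier, see (2.7) below, but it would bring the logarithm back.

Granting the lemma, set $x_j=2^j(c+11\cdot2^n)/\mu$, and let $R_j$ be the intersection of $[-x_j,0]\times[0,x_j]$ with $[a,0]\times[0,b]$. By (2.6), $|m(R_0)|\leqslant x_0$. To shrink $R_{j+1}$ to $R_j$, one discards at most two rectangles, whose sizes $|\cdot|$ add up to at most $5x_j$. On these rectangles $t-s\geqslant x_j$, so that the gap is at least $11\cdot2^{j+n}$. Therefore
$$|m([a,0]\times[0,b])|\leqslant x_0+x_0\sum_{j\geqslant0}5\cdot2^je^{9-11\cdot2^j}\leqslant2x_0.$$
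This proves Proposition 2.2, and with it Theorems 1.1 and 1.3. □

Only Lemma 2.3 is left. We derive it from a statement in which matrices no longer appear. Let $F$ be any real function on a rectangle, and define $m$ as above. For two points $z=(s,t)$ and $z'=(s',t')$, put
$$[z,z']=F(s,t)+F(s',t')-F(s,t')-F(s',t).$$
This expression is symmetric in $z$ and $z'$. Up to sign, it is the value of $m$ on the rectangle with opposite corners $z$ and $z'$. A sequence of points $z_i=(s_i,t_i)$ is a *$T$-chain* if
$$[z_i,(s_j,t_k)]\geqslant T\qquad\text{whenever }j>i\text{ and }k>i.$$

**Lemma 2.4.** *Let $\varepsilon,T>0$ and let $r\geqslant1$ be an integer. Assume that:*

*(a) $|[z,z']|\leqslant\min(|s-s'|,|t-t'|)$ for all $z,z'$;*

*(b) $|[z,z']|\leqslant\varepsilon|s-s'|\,|t-t'|$ for all $z,z'$;*

*(c) there is no $T$-chain of $r+1$ points.*

*Then $|m(R)|\leqslant4900\,(\varepsilon T)^{2^{-r}}|R|$ for every rectangle $R$ in the domain of $F$.*

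*Proof of Lemma 2.3.* We check the three assumptions for the restriction of $F$ to $R$. The first one is (2.6).

For (b), let $B=g(s)^{-1}g(t)$, and let $Y(t)$ be the symmetric part of $g(t)^{-1}g'(t)$. Take a singular value decomposition $Bv_j=\sigma_ju_j$. Since $\sigma_1$ is simple, $F$ is smooth away from finitely many horizontal and vertical lines, and $\partial_tF=\langle v_1,Y(t)v_1\rangle$. From $\partial_s(B^TB)=-2B^TY(s)B$ and first order perturbation theory, we get
$$\partial_sv_1=-\sum_{j\geqslant2}\frac{2\sigma_1\sigma_j}{\sigma_1^2-\sigma_j^2}\,\langle u_j,Y(s)u_1\rangle\,v_j.$$
Each fraction is at most $1/\sinh\gamma_0$, and $\|Y\|\leqslant1/2$. Hence

$$(2.7)\qquad|\partial_s\partial_tF|\leqslant\frac1{2\sinh\gamma_0}\leqslant2e^{-\gamma_0}.$$

Integrating, we obtain (b) with $\varepsilon=2e^{-\gamma_0}$.

We claim that (c) holds with $r=T=n$. Suppose that $(s_i,t_i)_{1\leqslant i\leqslant n+1}$ is an $n$-chain. Choose unit vectors $e_i,e_i'$ such that $\langle e_i,g(s_i)^{-1}g(t_i)e_i'\rangle=e^{F(s_i,t_i)}$, and consider the matrix
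$$\Gamma_{ij}=\langle e_i,g(s_i)^{-1}g(t_j)e_j'\rangle.$$
It has size $n+1$ and rank at most $n$. Moreover, $|\Gamma_{ij}|\leqslant e^{F(s_i,t_j)}$, with equality on the diagonal.

Let $\pi$ be a nontrivial permutation, and $i$ the smallest index that it moves. Modify $\pi$ so that it fixes $i$ and sends $\pi^{-1}(i)$ to $\pi(i)$. This creates one more cycle, and by the chain condition it increases $\sum_jF(s_j,t_{\pi(j)})$ by at least $n$. Therefore, in the expansion of $\det\Gamma$, the term of a permutation with $k$ cycles has absolute value at most $e^{-n(n+1-k)}$ times the diagonal term. The sum of these factors over all permutations, including the identity, is
$$\prod_{j=1}^n(1+je^{-n})\leqslant\exp\bigl(e^{-n}n(n+1)/2\bigr)<2.$$
So the diagonal term dominates and $\det\Gamma\neq0$, a contradiction.

Lemma 2.4 now gives $|m(R)|\leqslant4900\,(2ne^{-\gamma_0})^{2^{-n}}|R|$. We conclude since $(2n)^{2^{-n}}\leqslant\sqrt2$ for $n\geqslant2$, and $4900\sqrt2\leqslant e^9$. □

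*Proof of Lemma 2.4.* We use induction on $r$. If $r=1$, then (c) gives $|m(R)|\leqslant T$, and (b) gives $|m(R)|\leqslant\varepsilon|R|^2/4$. The geometric mean of these two bounds is sufficient.

Let $r\geqslant2$, and define $\tau>0$ by $\tau^2=4900(\varepsilon T)^{2^{1-r}}$. We have to show that $|m(R)|\leqslant70\tau|R|$. If $\tau\geqslant1$, this follows from (a). So we assume $\tau<1$, which implies $\varepsilon T\leqslant\tau^2$. Reversing the second coordinate preserves the assumptions and changes the sign of $m$. It is thus enough to bound $m(R)$ from above.

We equip the plane with the $\ell^1$ distance and the coordinatewise order. For $p\leqslant p'$, we write $R(p,p')$ for the rectangle with these corners. For $z\in R$, let
$$\omega(z)=\max_{w\in R}\,[z,w]\geqslant0.$$
By (a), each function $z\mapsto[z,w]$ is $1$-Lipschitz, and so is $\omega$. We will cut rectangles at points where $\omega$ is small, and use the induction where it is large.

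*Step 1. Two properties of $\omega$.* Let $p\leqslant z\leqslant p'$ be points of $R$. The two lines through $z$ cut $R(p,p')$ into four rectangles. Two of them are $R(p,z)$ and $R(z,p')$. On each of the other two, $m$ equals $[z,w]$, where $w$ is the corner opposite to $z$. Hence

$$(2.8)\qquad m(R(p,p'))\leqslant m(R(p,z))+m(R(z,p'))+2\omega(z).$$

Next, let $Q\subseteq R$ be a rectangle containing a point $z$ with $\omega(z)\geqslant T+|Q|$. If $w$ realizes $\omega(z)$, then $[w,z']\geqslant T$ for all $z'\in Q$. So any $T$-chain in $Q$ can be extended by putting $w$ in front of it. It follows that $Q$ contains no $T$-chain of $r$ points, and the induction assumption gives

$$(2.9)\qquad|m(Q)|\leqslant\tau^2|Q|.$$

*Step 2. Choice of the cutting points.* We make a greedy selection, as in the Vitali covering lemma. Put $h_0=2T/\tau$ and $h(z)=\max(\omega(z)/\tau,h_0)$. Start with the lower left and upper right corners of $R$. Call $z\in R$ *admissible* if it is comparable to all the points already chosen, and at distance at least $h(z)$ from each of them. The admissible points form a compact set. As long as it is nonempty, add an admissible point at which $h$ is minimal.

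Each added point is at distance at least $h_0$ from the previous ones, so the process stops. Since the admissible set decreases, the values of $h$ at the successive added points do not decrease. Label all the chosen points $z_0\leqslant z_1\leqslant\dots\leqslant z_k$, and let $R_i=R(z_{i-1},z_i)$. Then $\sum|R_i|=|R|$.

For $0<i<k$, we have $h(z_i)\leqslant|R_i|$. This is clear if $z_{i-1}$ was present when $z_i$ was added. Otherwise, $z_{i-1}$ was added later, and $|R_i|\geqslant h(z_{i-1})\geqslant h(z_i)$. Thus $\omega(z_i)\leqslant\tau|R_i|$, and a repeated use of (2.8) gives

$$(2.10)\qquad m(R)\leqslant\sum_{i=1}^km(R_i)+2\tau|R|.$$

A point $z\in R_i$ is comparable to all the chosen points, and the closest one is $z_{i-1}$ or $z_i$. As $z$ is not admissible at the end of the process,

$$(2.11)\qquad h(z)>\operatorname{dist}(z,\{z_{i-1},z_i\})\qquad\text{for all }z\in R_i.$$

*Step 3. Estimate on each piece.* Let $N$ be the length of the longest side of $R_i$. Cut $R_i$ in two across the middle of this side, and let $R'$ be the half containing $z_{i-1}$. The other half is treated symmetrically. Taking $z_{i-1}$ as the origin, we have $R'\subseteq[0,N]^2$, and $R'$ is at distance at least $N/2$ from $z_i$.

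Consider $x\in\{N/2,N/4,\dots\}$ with $x\geqslant h_0$. The closure of $[0,2x]^2\setminus[0,x]^2$ consists of three squares of side $x$. A point $z\in R'$ in one of them has $h(z)>x\geqslant h_0$ by (2.11), and so
$$\omega(z)>\tau x\geqslant T+\tau x/2.$$
Cut each of the three squares into $q^2$ equal squares, where $q=\lceil4/\tau\rceil\leqslant5/\tau$. Their intersections $Q$ with $R'$ satisfy $|Q|\leqslant2x/q\leqslant\tau x/2$, so that (2.9) applies to them. Together, they contribute at most
$$3q^2\cdot\tau^2\cdot2x/q\leqslant30\tau x$$
to $|m(R')|$. Summing over $x$ gives at most $30\tau N$.

What remains of $R'$ is a rectangle contained in $[0,y]^2$, with $y\leqslant N$ and $y<2h_0$. By (b), its contribution is at most $2\varepsilon h_0N=4\varepsilon TN/\tau\leqslant4\tau N$. Altogether, $|m(R')|\leqslant34\tau N$, and therefore $|m(R_i)|\leqslant68\tau|R_i|$. With (2.10), we get $m(R)\leqslant70\tau|R|$. □

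## 3. Optimality of the bounds

The example for Theorem 1.2 is a thin V-shaped path in a flat.

*Proof of Theorem 1.2.* Choose orthonormal vectors $w,u\in\mathfrak a$ such that no root vanishes on $w$. Let $\nu\in(0,1]$ be the minimum of $|\beta(w)|$ over all roots $\beta$. Assume $\eta\leqslant\nu$ and $\lambda^2\geqslant16M/\nu$. Put $\ell=\nu\lambda C/(4\eta)$, and
$$f(t)=\exp\Bigl(\frac\lambda2|t|\,w+\frac t\lambda\,u\Bigr)o\qquad\text{for }t\in[-\ell,\ell].$$
This is a $(\lambda,0)$-quasi-geodesic. Its chords are vectors $Z=pw+qu$ with $|q|\leqslant\nu C/(2\eta)$. For $\alpha\in\theta$, the number $\alpha(Z^+)$ is of the form $|\beta(Z)|$ for some root $\beta$. Hence
$$\alpha(Z^+)\geqslant\max(0,\nu|p|-|q|)\geqslant\frac\eta\nu(\nu|p|-|q|)\geqslant\eta|Z|-\frac{2\eta}\nu|q|\geqslant\eta|Z|-C.$$
So $f$ is $(\eta,C)$-regular.

The function $Z\mapsto\chi_\alpha(Z^+)$ is the maximum of $\chi_\alpha$ on the Weyl orbit of $Z$, and it is $M$-Lipschitz. If $s_\alpha$ is the reflection associated with $\alpha$, then
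$$\chi_\alpha(w^+)+\chi_\alpha((-w)^+)\geqslant|\chi_\alpha(w)-\chi_\alpha(s_\alpha w)|\geqslant|\alpha(w)|\geqslant\nu.$$
It follows that
$$\Delta_\alpha(f(-\ell),f(0),f(\ell))\geqslant\frac{\nu\lambda\ell}2-\frac{4M\ell}\lambda\geqslant\frac{\nu\lambda\ell}4=\frac{\nu^2}{16}\cdot\frac{\lambda^2C}\eta.$$
On the other hand, defects vanish on diamonds. If the first assertion of Theorem 1.1 holds for $f$ with some constant $D$, this defect is thus at most $6MD$. We obtain $D\geqslant\nu^2\lambda^2C/(96M\eta)$. □

We finish by showing that the dimension must enter Proposition 2.2. In the next example the defect has order $\mu^{-1}\log(1/\mu)$, which is the order of the dimension-free bound of [BM19].

**Proposition 3.1.** *For large $n$, there is a path $g:[0,2n]\to GL_{n+1}(\mathbb R)$ satisfying the assumptions of Proposition 2.2, with $\Lambda=2$, $\mu=\log n/(12n)$ and $c$ independent of $n$, such that*
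$$F(0,n)+F(n,2n)-F(0,2n)\geqslant n/4.$$

*Proof.* Index the coordinates by $0,\dots,n$, and let $J$ be the matrix whose only nonzero entries are $J_{i,i+1}=1$. Let $h=\lceil\log_2n\rceil$, and let $W$ be the diagonal matrix with entries $2^{\max(h-i,0)}$. Take $g(t)=We^{tJ}W^{-1}$. Its generator has norm at most $2$, and $g(s)^{-1}g(t)=g(t-s)$.

Assume that $\sqrt n\leqslant t\leqslant2n$. The $i$-th row of $e^{tJ}$ is $pJ^i$, where $p$ is the row vector with entries $p_j=t^j/j!$. The largest entry is $p_k$, for $k=\min(\lfloor t\rfloor,n)$. Since $p_j/p_{j-1}=t/j$, one has $p_j\leqslant e^{-t^{1/3}/5}p_k$ when $|j-k|\geqslant t^{2/3}$ and $n$ is large. As $(pJ)_j=(j/t)p_j$, it follows that
$$|pW^{-1}|\geqslant|p|/2,\qquad|pJ-(k/t)p|=O(n^{-1/6})\,|p|.$$
The first estimate gives $\sigma_1(g(t))\geqslant2^{h-1}|p|$. The second one gives $|pJ^i-(k/t)^ip|=O(in^{-1/6})|p|$, because $\|J\|\leqslant1$ and $k\leqslant t$.

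Compare $g(t)$ with the rank one matrix whose $i$-th row is $2^{h-i}(k/t)^ipW^{-1}$ for $i<h$, and zero for $i\geqslant h$. The difference has Hilbert–Schmidt norm
$$O(2^hn^{-1/6}+\sqrt n)\,|p|=O(2^hn^{-1/6})\,|p|.$$
Hence $\gamma(g(t))\geqslant\frac16\log n-O(1)\geqslant\mu t-O(1)$. This last bound also holds for $t\leqslant\sqrt n$, where $\mu t\leqslant1$.

Finally, $2^hp_k\leqslant\|g(t)\|\leqslant2^h(n+1)p_k$ for $\sqrt n\leqslant t\leqslant2n$. The defect is therefore
$$2\log\frac{n^n}{n!}-\log\frac{(2n)^n}{n!}+O(\log n)=(1-\log2)\,n+O(\log n).\qquad\square$$

Thus the term $11\cdot2^n$ in Proposition 2.2 cannot be replaced by anything of order smaller than $\log n$. We do not know its best possible growth.
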